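\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Product minimal Lagrangian submanifolds: a short proof]
{A short proof of the classification of product minimal Lagrangian
submanifolds in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Hu, Moruz and Vrancken classified the minimal Lagrangian
submanifolds of complex space forms that are Riemannian products of two
real space forms. We give a short, self-contained proof of their theorem.
It rests on the observation that a locally symmetric minimal Lagrangian
submanifold of a complex space form has parallel second fundamental form.
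\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $\tilde M^n(4\tilde c)$ be the complex space form of complex dimension
$n$ and holomorphic sectional curvature $4\tilde c$, that is,
$\mathbb{CP}^n$ for $\tilde c>0$, $\mathbb C^n$ for $\tilde c=0$ and
$\mathbb{CH}^n$ for $\tilde c<0$. An immersed submanifold is Lagrangian if
the complex structure $J$ maps its tangent bundle onto its normal bundle.

Since the work of Chen and Ogiue \cite{CO}, it has been known that the
induced metric of a minimal Lagrangian submanifold is subject to strong
restrictions. Ejiri \cite{E} proved that if this metric has constant
curvature, then the submanifold is flat or totally geodesic. Hu, Li and
Xing \cite{HLX} treated parallel Ricci tensor in dimensions three and four,
in the Legendrian setting. Luo and Xing \cite{LX} recently extended the
constant curvature classification to Legendrian submanifolds of the sphere
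with conformal Maslov form. On the extrinsic side, the Lagrangian
submanifolds of $\mathbb{CP}^n$ with parallel second fundamental form were
classified by Naitoh and Takeuchi \cite{N,NT}, and in another way by
Dillen, Li, Vrancken and Wang \cite{DLVW}. All of them are locally
symmetric.

Our purpose is to give a short proof of the following theorem of Cheng, Hu,
Moruz and Vrancken. Manifolds are assumed connected, and a one-dimensional
factor is counted as flat. We call an immersion congruent to a given model
if, after a holomorphic isometry of the ambient space, it is a local
isometry onto an open part of that model.

\begin{thm}[\cite{CHMV}]
Let $M^n=M_1^{n_1}(c_1)\times M_2^{n_2}(c_2)$, $n_1,n_2\ge1$, be a
Riemannian product of manifolds of constant sectional curvatures $c_1$ and
$c_2$, and let $\psi:M^n\to\tilde M^n(4\tilde c)$ be a minimal Lagrangian
isometric immersion. Then $c_1c_2=0$. Numbering the factors so that
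$c_1=0$, we have:
\begin{enumerate}
\item If $c_2=0$, then either $\psi$ is totally geodesic in $\mathbb C^n$,
or $\tilde c>0$ and $\psi$ is congruent to the flat torus in
$\mathbb{CP}^n(4\tilde c)$ with homogeneous coordinates
\begin{equation}\label{eq:torus}
\tfrac1{\sqrt{n+1}}\big(e^{iu_1},\ldots,e^{iu_{n+1}}\big),\qquad
u_1+\cdots+u_{n+1}=0.
\end{equation}
\item If $c_2\neq0$, then $c_2=\frac{n+1}{n_2+1}\tilde c>0$ and, after
scaling to $\tilde c=1$, $\psi$ is congruent to the submanifold of
$\mathbb{CP}^n(4)$ with homogeneous coordinates
\begin{equation}\label{eq:model}
\tfrac1{\sqrt{n+1}}\big(e^{iu_1},\ldots,e^{iu_{n_1}},
ae^{iu_{n_1+1}}y_1,\ldots,ae^{iu_{n_1+1}}y_{n_2+1}\big),
\end{equation}
where $(y_1,\ldots,y_{n_2+1})$ runs through the unit sphere of
$\mathbb R^{n_2+1}$, $a=\sqrt{n_2+1}$, and
$u_1+\cdots+u_{n_1}+a^2u_{n_1+1}=0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rm:1.1}
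The proof in \cite{CHMV} constructs a frame by inductively maximizing the
cubic form, and makes it smooth by the implicit function theorem. A second
induction shows that the second fundamental form is parallel. The immersion
is then found by repeated use of the Calabi product theorems of Li and Wang
\cite{LW}, while the flat case is quoted from earlier work.

None of these steps is needed here. We observe that the cubic term in
Simons' formula is parallel as soon as the curvature tensor is parallel.
This gives $\nabla h=0$ before anything is known about the form of $h$
(Theorem \ref{thm:3.1}, which to our knowledge is new in general
dimension). The rest is linear algebra in one tangent space. Besides the
fundamental equations of a submanifold, we use only the existence of
horizontal lifts.
\end{rem}

\begin{rem}\label{rm:1.2}
Several ingredients are classical. Lemma \ref{lem:2.1} is Simons' formula
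\cite{S} for Lagrangian submanifolds (cf.\ \cite{CO}, and \cite{WY} for the
tensor form). Describing a parallel Lagrangian submanifold by a
holonomy-invariant cubic form at one point is Naitoh's idea \cite{N}. The
operators $L_X$ of Section \ref{sect:3.2} are the multiplications of the
Jordan algebra that underlies the description by symmetric domains in
\cite{NT}. Recovering a parallel submanifold from a differential equation
with constant coefficients along its geodesics goes back to Str\"ubing
\cite{St}. We prove what we need of these facts.
\end{rem}

\section{Preliminaries}\label{sect:2}

Let $\psi:M^n\to\tilde M^n(4\tilde c)$ be a minimal Lagrangian immersion,
with Levi-Civita connection $\nabla$, curvature tensor $R$ and second
fundamental form $h$. Define the tensor $A$ by $h(X,Y)=JA_XY$. Then
$\langle A_XY,Z\rangle$ is totally symmetric and, by minimality, trace-free.
Since $J$ is parallel, $\nabla h=0$ is equivalent to $\nabla A=0$. With
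$(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$, the Gauss and
Codazzi equations read
\begin{equation}\label{eq:gauss}
R(X,Y)=\tilde c\,X\wedge Y+[A_X,A_Y],\qquad
(\nabla_WA)_X=(\nabla_XA)_W.
\end{equation}
Thus $\langle(\nabla_WA)_XY,Z\rangle$ is also totally symmetric and
trace-free.

Let $e_1,\ldots,e_n$ be any orthonormal basis of a tangent space, and write
$A_j=A_{e_j}$, and likewise for other tensors. If
$\langle P_XY,Z\rangle$ and $\langle P'_XY,Z\rangle$ are totally symmetric
and $Q$ is any endomorphism, then
\begin{equation}\label{eq:rule}
\sum_j\langle P_jQP'_jY,Z\rangle=\sum_j\langle QP'_Ye_j,P_Ze_j\rangle
=\tr(P_ZQP'_Y).
\end{equation}
We put
\begin{equation}\label{eq:SN}
S=\sum_jA_j^2,\qquad N_X=A_{SX}+\sum_j\big[A_j,[A_j,A_X]\big].
\end{equation}
By \eqref{eq:rule} and the contracted Gauss equation,
\begin{equation}\label{eq:ric}
\langle SX,Y\rangle=\tr(A_XA_Y),\qquad \Ric=(n-1)\tilde c\,I-S.
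\end{equation}

\begin{lem}\label{lem:2.1}
With $\Delta=\sum_j\nabla^2_{e_j,e_j}$, we have
\begin{equation}\label{eq:simons}
\Delta A=(n+1)\tilde c\,A-N,
\end{equation}
\begin{equation}\label{eq:NA}
\langle N,A\rangle=|S|^2+\sum_{j,k}\big|[A_j,A_k]\big|^2.
\end{equation}
\end{lem}

\begin{proof}
As $\nabla A$ is totally symmetric and trace-free,
$(\Delta A)_X=\sum_j(\nabla^2_{e_j,X}A)_{e_j}$ and
$\sum_j(\nabla^2_{X,e_j}A)_{e_j}=0$. The Ricci identity therefore gives
\[
(\Delta A)_X=\sum_j\big(R(e_j,X)\cdot A\big)_{e_j}
=A_{\Ric X}+\sum_j[R(e_j,X),A_j].
\]
Inserting \eqref{eq:gauss}, \eqref{eq:ric} and
$\sum_j[e_j\wedge X,A_j]=2A_X$, we get \eqref{eq:simons}. Formula
\eqref{eq:NA} follows from $\langle N,A\rangle=\sum_k\tr(N_kA_k)$, by
\eqref{eq:ric} and the identity
$\tr\big([A_j,[A_j,A_k]]A_k\big)=-\tr\big([A_j,A_k]^2\big)$.
\end{proof}

Finally, let $\tilde c=1$. On a simply connected open set, $\psi$ has a
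horizontal lift $F$ through the Hopf fibration
$\mathbb C^{n+1}\supset\mathbb S^{2n+1}\to\mathbb{CP}^n(4)$ (see \cite{R}).
The vectors $F,dF(e_1),\ldots,dF(e_n)$ form a unitary basis of
$\mathbb C^{n+1}$, and the Gauss formula of $F$ is
\begin{equation}\label{eq:lift}
X\big(dF(Y)\big)=dF(\nabla_XY)+i\,dF(A_XY)-\langle X,Y\rangle F.
\end{equation}

\section{Proof of the Main Theorem}\label{sect:3}

A product of real space forms satisfies $\nabla R=0$. In Section
\ref{sect:3.1} we use only this property. The product structure enters in
Section \ref{sect:3.2}.

\subsection{}\label{sect:3.1}
The aim of this subsection is the following result.

\begin{them}\label{thm:3.1}
Let $\psi:M^n\to\tilde M^n(4\tilde c)$ be a minimal Lagrangian immersion
with $\nabla R=0$. Then either $\psi$ is totally geodesic, or $\tilde c>0$
and $\nabla h=0$.
\end{them}

Assume that $\nabla R=0$. By \eqref{eq:gauss} and \eqref{eq:ric}, the
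tensors $(X,Y)\mapsto[A_X,A_Y]$ and $S$ are parallel. We fix a tangent
vector $W$ and put $B=\nabla_WA$.

\begin{lem}\label{lem:3.1}
We have $[A_X,B_Y]=[A_Y,B_X]$ and $\sum_jA_jB_j=\sum_jB_jA_j=0$.
\end{lem}

\begin{proof}
The first identity says that the derivative of $[A_X,A_Y]$ in the direction
$W$ vanishes. Next, consider
$\tau(W,X,Y)=\tr\big((\nabla_WA)_XA_Y\big)$. It is symmetric in $W,X$ by
the Codazzi equation, and skew in $X,Y$ because $\nabla S=0$. So it changes
sign under a cyclic permutation of its arguments. Such a permutation has
order three, and hence $\tau=0$. Now apply \eqref{eq:rule} with $Q=I$.
\end{proof}

\begin{lem}\label{lem:3.2}
The tensor $N$ is parallel.
\end{lem}

\begin{proof}
In \eqref{eq:SN}, both $S$ and the inner commutator are parallel. Together
with Lemma \ref{lem:3.1}, this gives
\[
(\nabla_WN)_X=B_{SX}+\sum_j\big[B_j,[A_j,A_X]\big]
=B_{SX}-\sum_jB_jA_XA_j-\sum_jA_jA_XB_j.
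\]
Hence, by \eqref{eq:rule},
\begin{equation}\label{eq:dN}
\langle(\nabla_WN)_XY,Z\rangle
=\langle SB_YZ,X\rangle-\tr(B_ZA_XA_Y)-\tr(A_ZA_XB_Y).
\end{equation}
Lemma \ref{lem:3.1} also gives
\[
0=\sum_jA_j\big([A_j,B_Y]-[A_Y,B_j]\big)
=SB_Y-\sum_jA_jA_YB_j-\sum_jA_jB_YA_j.
\]
Apply this to $Z$, take the inner product with $X$ and use \eqref{eq:rule}:
\begin{equation}\label{eq:zero}
0=\langle SB_YZ,X\rangle-\tr(A_XA_YB_Z)-\tr(A_XB_YA_Z).
\end{equation}
The right-hand sides of \eqref{eq:dN} and \eqref{eq:zero} agree, because
the trace is cyclic.
\end{proof}

\begin{proof}[\textbf{Completion of the Proof of Theorem \ref{thm:3.1}}]
The functions $|A|^2=\tr S$ and $\langle N,A\rangle$ are constant, the
latter by \eqref{eq:NA}. Taking their Laplacians and using $\nabla N=0$, we
find
\[
\langle\Delta A,A\rangle=-|\nabla A|^2,\qquad \langle\Delta A,N\rangle=0.
\]
The inner products of \eqref{eq:simons} with $N$ and with $\Delta A$
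therefore give
\begin{equation}\label{eq:two}
|N|^2=(n+1)\tilde c\,\langle N,A\rangle,\qquad
|\Delta A|^2=-(n+1)\tilde c\,|\nabla A|^2.
\end{equation}
Suppose that $A\neq0$. Then $\langle N,A\rangle\ge|S|^2>0$, and in
particular $N\ne0$. The first equation in \eqref{eq:two} shows that
$\tilde c>0$, and the second then shows that $\nabla A=0$.
\end{proof}

\subsection{}\label{sect:3.2}
Now let $\psi$ be as in the Main Theorem. Fix $p\in M^n$ and let
$T_pM^n=T_1\oplus T_2$ be the splitting given by the product. The letters
$v,v'$ will denote vectors of $T_1$, and $w,w'$ vectors of $T_2$. Thus
\begin{equation}\label{eq:prod}
R(v,v')=c_1\,v\wedge v',\qquad R(v,w)=0,\qquad R(w,w')=c_2\,w\wedge w'.
\end{equation}

If $A=0$, then \eqref{eq:gauss} and $R(v,w)=0$ give $\tilde c=0$, and hence
$c_1=c_2=0$. This is the totally geodesic case of item (1). From now on we
assume that $A\neq0$. By Theorem \ref{thm:3.1} we have $\nabla A=0$, and we
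may scale so that $\tilde c=1$.

\begin{lem}\label{lem:3.3}
If $c_2\neq0$, then $c_1=0$, and there is a vector $\eta\in T_1$ such that
\begin{equation}\label{eq:A}
A_vv'\in T_1,\qquad A_vw=\langle\eta,v\rangle w,\qquad
A_ww'=\langle w,w'\rangle\eta.
\end{equation}
\end{lem}

\begin{proof}
Being parallel, $A$ is annihilated by the operators $R(w,w')$, which span
$\mathfrak{so}(T_2)$. So the cubic polynomial $C(X)=\langle A_XX,X\rangle$
is invariant under $SO(T_2)$. This group is transitive on the unit sphere
of $T_2$, since $n_2\ge2$. Hence $C(v+w)$ depends only on $v$ and $|w|$,
which forces
\[
C(v+w)=C(v)+3\langle\eta,v\rangle|w|^2
\]
for some $\eta\in T_1$. Polarization gives \eqref{eq:A}. If also
$c_1\neq0$, then in the same way $C(v+w)$ is even in $v$. The cubic $C$ is
then an even function, so $C=0$, contrary to $A\ne0$.
\end{proof}

Let $V=\mathbb Re_0\oplus T_pM^n$, where $e_0$ is a unit vector orthogonal
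to $T_pM^n$. For $X\in T_pM^n$ define $L_X:V\to V$ by
\[
L_Xe_0=X,\qquad L_XY=A_XY+\langle X,Y\rangle e_0.
\]
Each $L_X$ is symmetric and trace-free, and the Gauss equation becomes
\begin{equation}\label{eq:LL}
[L_X,L_Y]e_0=0,\qquad [L_X,L_Y]Z=R(X,Y)Z.
\end{equation}

\begin{lem}\label{lem:3.4}
Let $F$ be a horizontal lift of $\psi$ on a small geodesic ball about $p$.
Under a suitable unitary identification of $\mathbb C^{n+1}$ with
$V\otimes\mathbb C$, we have on this ball
\[
F(\exp_pX)=e^{iL_X}e_0.
\]
\end{lem}

\begin{proof}
For $Y\in T_pM^n$, let $Y(t)$ be its parallel translate along
$t\mapsto\exp_p(tX)$. Define unitary maps
$\Phi_t:V\otimes\mathbb C\to\mathbb C^{n+1}$ by
\[
\Phi_te_0=F(\exp_p(tX)),\qquad \Phi_tY=-i\,dF(Y(t)).
\]
By \eqref{eq:lift} and $\nabla A=0$, we have
$\frac{d}{dt}\Phi_t=i\,\Phi_tL_X$. Hence $\Phi_1=\Phi_0e^{iL_X}$. The map
$\Phi_0$ does not depend on $X$ and is the required identification.
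\end{proof}

\begin{proof}[\textbf{Completion of the Proof of the Main Theorem}]
By Lemma \ref{lem:3.3} we have $c_1c_2=0$, say $c_1=0$. If $c_2=0$ as well,
we regard all of $M^n$ as the first factor, so that $n_1=n$, $n_2=0$ and
$T_2=0$. This lets us treat both items together. Put $m=n_1+1$ and
$V_1=\mathbb Re_0\oplus T_1$.

By \eqref{eq:prod} and \eqref{eq:LL}, each $L_v$ commutes with every $L_X$.
It also preserves $V_1$: this is trivial if $T_2=0$, and follows from
\eqref{eq:A} otherwise. So there are an orthonormal basis $f_1,\ldots,f_m$
of $V_1$ and linear forms $u_1,\ldots,u_m$ on $T_1$ such that
\[
L_vf_k=u_k(v)f_k,\qquad e_0=\sum_kr_kf_k,\qquad r_k\ge0.
\]

When $c_2\ne0$, we make a specific choice of $f_m$. Put $\xi=e_0+\eta$. By
\eqref{eq:A},
\begin{equation}\label{eq:Lw}
L_vw=\langle\eta,v\rangle w,\qquad L_ww'=\langle w,w'\rangle\xi,\qquad
L_wf=\langle f,\xi\rangle w\quad(f\in V_1).
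\end{equation}
For a unit vector $w$, we get
$L_v\xi=L_vL_ww=L_wL_vw=\langle\eta,v\rangle\xi$. We may therefore take
$f_m=\xi/|\xi|$. Then $r_m=1/|\xi|$, and $L_v$ acts on $T_2$ as the scalar
$u_m(v)$. Moreover, for orthonormal $w,w'$,
\begin{equation}\label{eq:c2}
c_2=\langle[L_w,L_{w'}]w',w\rangle=|\xi|^2=r_m^{-2}.
\end{equation}

We now find the $r_k$ in both cases. Since $v=L_ve_0=\sum_kr_ku_k(v)f_k$,
the map $(u_1,\ldots,u_m):T_1\to\mathbb R^m$ is injective, so its image is
a hyperplane. The identities $\tr L_v=0$ and $\langle v,e_0\rangle=0$ give
two equations for this hyperplane:
\begin{equation}\label{eq:hyper}
u_1+\cdots+u_{n_1}+(n_2+1)u_m=0,\qquad r_1^2u_1+\cdots+r_m^2u_m=0.
\end{equation}
They must be proportional. As $\sum_kr_k^2=1$, it follows that
\[
r_1^2=\cdots=r_{n_1}^2=\frac1{n+1},\qquad r_m^2=\frac{n_2+1}{n+1}.
\]
If $c_2\neq0$, then \eqref{eq:c2} gives $c_2=\frac{n+1}{n_2+1}$, as claimed.

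It remains to evaluate the exponential. Put $y(w)=e^{iL_w}f_m$, so that
$y(0)=f_m$. For $w\ne0$, \eqref{eq:Lw} shows that $L_wf_k=0$ for $k<m$, and
that
\[
y(w)=\cos(|\xi||w|)\,f_m+\sin(|\xi||w|)\,\frac{iw}{|w|}.
\]
Thus $y$ parametrizes the unit sphere of the real vector space
$\mathbb Rf_m\oplus iT_2$. By Lemma \ref{lem:3.4},
\begin{align*}
F(\exp_p(v+w))&=e^{iL_v}e^{iL_w}e_0\\
&=\frac1{\sqrt{n+1}}\Big(\sum_{k=1}^{n_1}e^{iu_k(v)}f_k
+\sqrt{n_2+1}\;e^{iu_m(v)}y(w)\Big).
\end{align*}
The vectors $f_1,\ldots,f_m$, followed by an orthonormal basis of $iT_2$,
form a unitary basis of $V\otimes\mathbb C$. In this basis the last
expression is \eqref{eq:torus} if $c_2=0$ and \eqref{eq:model} if
$c_2\ne0$. The required relation among the $u_k$ is the first equation in
\eqref{eq:hyper}.

We have shown that $\psi$ maps a neighbourhood of each point $p$ onto an
open part of a congruent copy $\Sigma_p$ of the model. The model is an
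orbit of a compact connected subgroup of $U(n+1)$, and so it is a compact
connected real analytic submanifold. Two copies that share an open part
therefore coincide. Hence $\Sigma_p$ is locally constant in $p$, and so
constant on $M^n$. The Main Theorem follows.
\end{proof}

\begin{rem}\label{rm:3.1}
Ejiri's theorem was not used, and it is recovered along the way. If $M^n$,
$n\ge2$, has constant curvature $c\neq0$, then Theorem \ref{thm:3.1} makes
the cubic $\langle A_XX,X\rangle$ invariant under $SO(n)$. It is then even,
and hence zero.
\end{rem}

\end{document}
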